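\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity of Secure Distributed Batch Multiplication\\ of Square Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure distributed batch matrix multiplication (SDBMM), two batches of matrices are secret shared among $N$ servers, any $X$ of which learn nothing, and a user downloads enough to recover the pairwise products. The capacity $C$ is the largest number of desired symbols per downloaded symbol. For scalars it is $1-X/N$. For $K\times K$ matrices with $K\geq2$, Jia and Jafar left it open between $\max\{1-2X/N,\frac12(1-X/N)\}$ and $1-X/N$. We show that the upper bound is never attained, and that for large matrices the lower bound is correct to first order:
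\[
C=1-(2-o(1))\frac XN\qquad\text{as }K\to\infty\text{ and }X/N\to0,
\]
with no relation required between the two limits. The converse allows arbitrary nonlinear encoders, servers and decoders, and unlimited storage. It extends to all products whose inner dimension is the largest. For $X<N\leq2X$ we narrow the capacity to between $\frac47(1-X/N)$ and $\frac{2K}{3K-1}(1-X/N)$. The converse combines Fourier analysis on $\SL_K(\F_q)$ with a test of the scheme on singular inputs. The new achievable scheme factors the inputs through a large abelian group of matrices.
\end{abstract}

\section{Introduction}
Secure distributed matrix multiplication asks how much must be downloaded from untrusted servers in order to learn the product of two secret matrices. Chang and Tandon \cite{CT} introduced the information theoretic form of the question. They found the capacity $1-X/N$ when one factor is secret, and left open the case where both are. For that case, Kakar, Ebadifar and Sezgin \cite{KES} achieved the rate $1-2X/N$ using cross subspace alignment (CSA) \cite{JSJ}, and stated that it is optimal.

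Jia and Jafar \cite{JJ} formulated the batch problem, SDBMM, for factors of sizes $L\times K$ and $K\times M$, and showed that the answer depends on the shape. For long inner products the capacity does approach $1-2X/N$, by a reduction from private information retrieval (PIR). For scalars and outer products it is $1-X/N$, because a discrete logarithm turns multiplication into addition. They singled out square matrices as an important open case, and suggested that it may call for an extension of the logarithmic transformation.

Square matrices escape both arguments. The PIR reduction gives the matrix ${\bf B}$ to the user as a query. When ${\bf B}$ is square and invertible, the user can then simply download ${\bf A}$, so the reduction yields nothing below $1-X/N$. Stronger converses are known for linear schemes. Fosli, Ishai, Kolobov and Wootters \cite{FIKW} proved the bound $1-2X/N$ for linear homomorphic secret sharing of quadratic polynomials, and bounds on the number of servers for linear schemes appear in \cite{DGJ}. Linearity is a real restriction, as the scalar scheme of \cite{JJ} and the nonlinear schemes of \cite{FIKW} show. We know of no published converse below $1-X/N$ for general schemes and square matrices.

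Our main result (Theorem \ref{thm:main}) determines the capacity for large square matrices to first order in $X/N$. Security costs a fraction $2X/N$ of the download, twice its cost for scalars, and no nonlinear transformation can remove the factor of two. We also prove an explicit converse for all $N,X,K$ (Theorem \ref{thm:explicit}), and give a scheme that beats both schemes of \cite{JJ} whenever $X/N>3/10$ (Theorem \ref{thm:ach}). We do not determine the exact capacity at a fixed value of $X/N$.

The converse has two parts. The first considers two disjoint sets of servers. Their downloads can be separated into a function of ${\bf A}$ and a function of ${\bf B}$ in two different ways. Comparing the two ways leads to an interleaved group product, of the kind studied by Gowers and Viola \cite{GV} and by Derksen and Viola \cite{DV}. Fourier analysis then shows that the two downloads are almost entirely overhead, unless they concentrate on a small part of the batch. This step uses results of Liebeck and Shalev \cite{LS} and of Guralnick, Larsen and Tiep \cite{GLT} on character degrees. The second part rules out such concentration. A server cannot tell whether ${\bf B}$ is singular, and when it is, concentrated downloads produce interference that cannot be aligned. Changing the input while holding one server's view fixed is the standard device of PIR converses \cite{SJ}.

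{\it Notations:} We write $[N]=\{1,\dots,N\}$, and $U_\cX=(U_n)_{n\in\cX}$. Logarithms and entropies are to base $q$, except for $\ln$. The norm $\|\cdot\|$ is the Hilbert--Schmidt norm. Unless stated otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $q\to\infty$ with all other parameters fixed.

\section{Problem Statement}\label{sec:problem}
We use the model SDBMM$_{({\bf AB},\phi)}$ of \cite{JJ}, with $N>X\geq1$. The inputs ${\bf A}=({\bf A}_s)_{s\in[S]}$ and ${\bf B}=({\bf B}_s)_{s\in[S]}$ consist of independent uniform matrices in $\F_q^{L\times K}$ and $\F_q^{K\times M}$, respectively. Server $n$ stores a share $U_n$ of ${\bf A}$ and a share $V_n$ of ${\bf B}$, from finite alphabets of any size, and returns $\Delta_n$. Write $U=U_{[N]}$, $V=V_{[N]}$, $\Delta=\Delta_{[N]}$ and ${\bf AB}=({\bf A}_s{\bf B}_s)_{s\in[S]}$. A scheme satisfies
\begin{align}
I({\bf A},U;{\bf B},V)&=0,\label{eq:indep}\\
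I({\bf A};U_\cX)=I({\bf B};V_\cX)&=0\qquad\text{for all }\cX\subset[N],\ |\cX|\leq X,\label{eq:secure}\\
H(\Delta_n\mid U_n,V_n)=H({\bf AB}\mid\Delta)&=0\qquad\text{for all }n\in[N].\label{eq:correct}
\end{align}
In \cite{JJ}, each matrix of the batch must also be encoded independently and be recoverable from its shares. Our scheme meets these conditions, and our converse arguments do not use them.

The rate is $H({\bf AB})/D$, where $D$ is the average number of $q$-ary symbols downloaded. A rate is achievable if, for some fixed $S$, it is approached by a sequence of schemes with $q\to\infty$. The capacity $C$ is the supremum of achievable rates. By \cite[Lemma 2]{JJ},
\begin{align}\label{eq:HAB}
H({\bf AB})=\begin{cases}SLM-o(1),&K\geq\min(L,M),\\ S(LK+KM-K^2)+o(1),&K\leq\min(L,M).\end{cases}
\end{align}

\begin{remark}\label{rem:switch}
Every input has positive probability, so security and correctness hold for each input separately. We may therefore run a scheme on independent inputs with any distributions. By \eqref{eq:indep} and \eqref{eq:secure}, for $|\cX|\leq X$ this does not change the distribution of $\Delta_\cX$. Moreover $({\bf A},U,V_\cX)$ is independent of ${\bf B}$, and its distribution does not depend on that of ${\bf B}$.
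\end{remark}

\section{Results}
\subsection{Capacity to First Order in $X/N$}
\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for all $N>2X$ and $K\geq\max(L,M)$,
\begin{align}
1-\frac{2X}N\ \leq\ C\ \leq\ 1-\frac{2X}N+c_0\,\frac XN\left(\Big(\frac XN\Big)^{1/6}+K^{-1/3}\right).
\end{align}
\end{theorem}
The lower bound is the rate of the CSA scheme \cite[Section 5.2]{JJ}. The converse is proved in Section \ref{sec:main}.

\begin{corollary}
For $K\times K$ matrices, $(1-C)N/X\to2$ as $K\to\infty$ and $X/N\to0$.
\end{corollary}
For $K=1$ the same ratio equals $1$ for all $N>X$.

\subsection{An Upper Bound for All $N$ and $X$}
\begin{theorem}\label{thm:explicit}
For all $N>X$ and $K\geq\max(L,M)$,
\begin{align}
C\leq\Big(1-\frac XN\Big)\left(1+\frac{K}{2K+2}\Big(1-\frac1{LM}\Big)\min\Big\{1,\frac X{N-X}\Big\}\right)^{-1}.
\end{align}
\end{theorem}
The proof is in Section \ref{sec:explicit}. For square matrices, the coefficient of the minimum is $(K-1)/(2K)$. Thus $C<1-X/N$ for every $K\geq2$, and the scalar capacity is out of reach already for $2\times2$ matrices.

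\subsection{An Achievable Rate}
\begin{theorem}\label{thm:ach}
For all $N>X$ and $K\leq\min(L,M)$,
\begin{align}
C\geq\frac{LK+KM-K^2}{LK+KM-\lfloor K^2/4\rfloor-1}\Big(1-\frac XN\Big).
\end{align}
\end{theorem}
The scheme is given in Section \ref{sec:ach}. For $K=1$ it recovers the outer product capacity of \cite{JJ}. For square matrices its rate is at least $\frac47(1-X/N)$, which exceeds $1-2X/N$ when $X/N>3/10$.

\begin{corollary}\label{cor:high}
For $K\times K$ matrices and $X<N\leq2X$,
\[
\frac47\Big(1-\frac XN\Big)\leq C\leq\frac{2K}{3K-1}\Big(1-\frac XN\Big).
\]
\end{corollary}
As $K$ grows, the ratio of these bounds tends to $7/6$. The bounds of \cite{JJ} have ratio $2$.

\subsection{Fourier Coefficients of Random Matrices}
The converse needs one estimate from representation theory. Let $K\geq2$ and $G=\SL_K(\F_q)^S$. For $\cT\subseteq[S]$, let $G_\cT$ be the product of the factors indexed by $\cT$. Let $\rho$ range over the irreducible unitary representations of $G$, with dimensions $d_\rho$. For a function $\nu$ on $G$, define
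\[
\hat\nu(\rho)=\sum_{z\in G}\nu(z)\rho(z),\qquad\Xi(\nu)=\sum_\rho\|\hat\nu(\rho)\|^2 .
\]
Parseval's identity reads $\sum_\rho d_\rho\|\hat\nu(\rho)\|^2=|G|\sum_z|\nu(z)|^2$.

\begin{lemma}\label{lem:group}
Let $\nu\geq0$ have total mass at most $1$, and suppose that $\nu\leq q^a/|G|$ for a real number $a$.
\begin{enumerate}
\item[(i)] For every fixed $t>2/K$, we have $\Xi(\nu)=O\big(q^{a(1+t)/(2+t)}\big)$.
\item[(ii)] Let $1/K\leq\kappa\leq1/7$ and $b\geq0$. If for every $\cT\subseteq[S]$ the marginal of $\nu$ on $G_\cT$ is at most $q^{b+\kappa^2K^2|\cT|}/|G_\cT|$, then $\Xi(\nu)=O\big(q^{b+7\kappa a}\big)$.
\end{enumerate}
The implied constants do not depend on $\nu$, $a$ or $b$.
\end{lemma}
The proof is in Appendix \ref{app:group}.

\section{Converse}
Throughout this section $K\geq\max(L,M)$ and $K\geq2$. (For $K=1$, Theorem \ref{thm:explicit} is the bound $1-X/N$ of \cite{JJ}.) Let $D_n=H(\Delta_n)$ and $D_\cX=\sum_{n\in\cX}D_n$. The average download is at least $\sum_nD_n$, so we take $D=\sum_nD_n$. We may assume that $D$ stays bounded as $q\to\infty$.

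\subsection{Preliminaries}
{\it Square inputs.} Let $A$ and $B$ be $S$-tuples of $K\times K$ matrices. We run the scheme on the first $L$ rows of each $A_s$ and the first $M$ columns of each $B_s$. Let $P=(A_sB_s)_{s\in[S]}$, and let $\bar P$ be the tuple of its upper left $L\times M$ blocks. Then $\Delta$ determines $\bar P$, and
\begin{align}\label{eq:pad}
\text{given }\bar P,\text{ there are at most }q^{S(K^2-LM)}\text{ possible values of }P.
\end{align}

{\it Self-information.} Let $\ell(Z\mid Y)=-\log\Pr(Z\mid Y)$, evaluated at the realized values. This random variable has mean $H(Z\mid Y)$ and obeys the chain rule exactly. Write $\xi\lesssim\xi'$ if $\Pr[\xi>\xi'+\epsilon]\to0$ for every $\epsilon>0$. We have
\begin{align}
\ell(Z\mid Y,Y')&\lesssim\ell(Z\mid Y),\label{eq:cond}\\
\ell(Z\mid Y)&\lesssim r\qquad\text{if, given $Y$, there are at most $q^r$ possible values of $Z$.}\label{eq:count}
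\end{align}
Indeed, in both cases the left side minus the right side, say $\zeta$, satisfies $\E q^\zeta\leq1$. Hence $\Pr[\zeta>\epsilon]\leq q^{-\epsilon}$, whatever the distributions. Since $S$ and $N$ are fixed, a union bound lets us use such relations for all subsets of $[S]$ and all servers at once, and hence for randomly chosen ones. If $\xi\lesssim\xi'$, the positive part of $\xi$ is uniformly integrable, and $\xi'$ is bounded below, then $\E\xi\leq\E\xi'+o(1)$.

{\it Views.} Let $A,B$ be independent and uniform on $\GL_K(\F_q)^S$. Let $\Theta=(\det A,\det B)$ be the list of all $2S$ determinants. For disjoint sets $\cX,\cY$ of $X$ servers each, define four \emph{views} $(Z_k,\Lambda_k,T_k)$:
\[
\begin{array}{c|ccc}
k&Z_k&\Lambda_k&T_k\\\hline
1&A&\Delta_\cY&(U_\cX,V_\cY,\Theta)\\
2&B&\Delta_\cX&(U_\cX,V_\cY,\Theta)\\
3&A&\Delta_\cX&(U_\cY,V_\cX,\Theta)\\
4&B&\Delta_\cY&(U_\cY,V_\cX,\Theta)
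\end{array}
\]
By security, $Z_k$ given $T_k$ is uniform on a coset of $G$. By \eqref{eq:indep}, the pairs $(Z_1,\Lambda_1)$ and $(Z_2,\Lambda_2)$ are independent given $T_1=T_2$. The same holds for views 3 and 4. For a parameter $\kappa>0$, define
\begin{align}
h_k&=\ell(\Lambda_k\mid T_k),&
\delta_k(\cT)&=\log|G_\cT|-\ell\big((Z_k)_\cT\mid\Lambda_k,T_k\big),\\
a_k&=\delta_k([S]),&
b_k&=\max_{\cT\subseteq[S]}\big(\delta_k(\cT)-\kappa^2K^2|\cT|\big).
\end{align}
Thus $\delta_k(\cT)$ is the information that the download gives about part $\cT$ of the batch, and $b_k$ measures how far this information is concentrated. Note that
\begin{align}\label{eq:ranges}
a_k\leq SK^2,\qquad 0\leq b_k\leq SK^2,\qquad 0\leq\E a_k=I(Z_k;\Lambda_k\mid T_k)\leq\E h_k\leq D.
\end{align}

\subsection{A Bound from Two Sets of Servers}
\begin{lemma}\label{lem:pair}
Let either $\xi_k=\frac{1+t}{2+t}a_k$ for all $k$, with $t>2/K$, or $\xi_k=b_k+7\kappa a_k$ for all $k$, with $1/K\leq\kappa\leq1/7$. Then
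\begin{align}\label{eq:pair}
D-\frac{D_\cX+D_\cY}2\geq SLM+\frac14\sum_{k=1}^4\E[h_k-\xi_k]-o(1).
\end{align}
\end{lemma}
\begin{proof}
Round $h_k$ down, and $a_k,b_k$ up, to multiples of $1/\ln q$. This changes \eqref{eq:pair} by $o(1)$, so we use the rounded values. Let $\tau_k=(h_k,a_k,b_k)$, which is a function of the $k$th view, and let $\tau=(\tau_1,\dots,\tau_4)$. By \eqref{eq:ranges}, each entry of $\tau\ln q$ is an integer whose absolute value has mean $O(\ln q)$. Therefore $H(\tau)=O(\log\ln q)=o(1)$.

Condition on a value of $\Theta$. Then $A=A^0g$ and $B=g'B^0$, with $A^0,B^0$ fixed and $g,g'$ uniform on $G$. We identify $A,B,P$ with $g,g',gg'$. Let $p(x)$ and $p(y)$ be the distributions of $\Delta_\cX$ and $\Delta_\cY$, which do not depend on $\Theta$. Fix a value of $\tau$, and define
\begin{align*}
f_k^\lambda(z)&=\Pr[Z_k=z,\ \Lambda_k=\lambda,\ \tau_k\mid T_k],\\
Q_\tau(x,y,z)&=\Pr[\Delta_\cX=x,\ \Delta_\cY=y,\ P=z,\ \tau].
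\end{align*}
The functions $f_k^\lambda$ are random through $T_k$. The conditional independence of the views gives two bounds, in which $*$ is convolution on $G$:
\begin{align}\label{eq:twoways}
Q_\tau(x,y,\cdot)\leq\E\,[f_1^y*f_2^x],\qquad Q_\tau(x,y,\cdot)\leq\E\,[f_3^x*f_4^y].
\end{align}

We multiply these bounds, drawing $T_1=T_2$ and $T_3=T_4$ independently of each other. Suppressing the argument $\rho$, put
\[
\Phi_{14}=\sum_y\frac{\hat f_1^y\otimes\overline{\hat f_4^y}}{\sqrt{p(y)}},\qquad
\Phi_{23}=\sum_x\frac{\hat f_2^x\otimes\overline{\hat f_3^x}}{\sqrt{p(x)}}.
\]
Then
\begin{align}
\Sigma_\tau:=\sum_{x,y,z}\frac{Q_\tau(x,y,z)^2}{\sqrt{p(x)p(y)}}
&\leq\frac1{|G|}\sum_\rho d_\rho\,\E\sum_{x,y}\frac{\tr\big(\hat f_1^y\hat f_2^x(\hat f_4^y)^*(\hat f_3^x)^*\big)}{\sqrt{p(x)p(y)}}\label{eq:s1}\\
&\leq\frac1{|G|}\sum_\rho d_\rho\big(\E\|\Phi_{14}\|^2\ \E\|\Phi_{23}\|^2\big)^{1/2}.\label{eq:s2}
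\end{align}
Here \eqref{eq:s1} is \eqref{eq:twoways} with Parseval's identity. For \eqref{eq:s2}, expand the trace as
\[
\sum_{i,j,u,v}(\hat f_1^y)_{ij}\overline{(\hat f_4^y)_{vu}}\cdot(\hat f_2^x)_{ju}\overline{(\hat f_3^x)_{iv}}.
\]
After summation over $x$ and $y$, this pairs the entries of $\Phi_{14}$ bijectively with those of $\Phi_{23}$, and the Cauchy--Schwarz inequality applies.

Next let $\Gamma_k$ be the positive semidefinite matrix with entries $\Gamma_k(\lambda,\lambda')=\E\tr\big(\hat f_k^\lambda(\hat f_k^{\lambda'})^*\big)$. For any complex numbers $\gamma_\lambda$,
\begin{align*}
\E\Big\|\sum_\lambda\gamma_\lambda\hat f_k^\lambda\Big\|^2
\leq\frac{|G|}{d_\rho}\E\sum_z\Big|\sum_\lambda\gamma_\lambda f_k^\lambda(z)\Big|^2
\leq\frac1{d_\rho}\E\sum_{z,\lambda}|\gamma_\lambda|^2f_k^\lambda(z)
\leq\frac1{d_\rho}\sum_\lambda|\gamma_\lambda|^2p(\lambda).
\end{align*}
The first step is Parseval's identity, and the second is Cauchy--Schwarz with $\sum_\lambda f_k^\lambda(z)\leq1/|G|$. Hence the matrix $\widetilde\Gamma_k$ with entries $\Gamma_k(\lambda,\lambda')/\sqrt{p(\lambda)p(\lambda')}$ has operator norm at most $1/d_\rho$. Since $T_1$ and $T_4$ are independent,
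\begin{align*}
\E\|\Phi_{14}\|^2=\sum_{y,y'}\frac{\Gamma_1(y,y')\overline{\Gamma_4(y,y')}}{\sqrt{p(y)p(y')}}
\leq\big(\tr(\widetilde\Gamma_1\Gamma_1)\tr(\widetilde\Gamma_4\Gamma_4)\big)^{1/2}
\leq\frac{(\tr\Gamma_1\tr\Gamma_4)^{1/2}}{d_\rho}.
\end{align*}
The same holds for $\Phi_{23}$. Substituting in \eqref{eq:s2} and using H\"older's inequality,
\begin{align}\label{eq:holder}
\Sigma_\tau\leq\frac1{|G|}\prod_{k=1}^4\Big(\sum_\rho\tr\Gamma_k\Big)^{1/4}=\frac1{|G|}\prod_{k=1}^4\Big(\E\sum_\lambda\Xi(f_k^\lambda)\Big)^{1/4}.
\end{align}

Write $f_k^\lambda=\Pr[\Lambda_k=\lambda\mid T_k]\,\nu$. If $\nu\neq0$, then $\Pr[\Lambda_k=\lambda\mid T_k]\leq q^{-h_k}$. Also, by the definition of $\tau_k$, the function $\nu$ satisfies the hypotheses of Lemma \ref{lem:group} with $a=a_k$ and $b=b_k$. So $\sum_\lambda\Xi(f_k^\lambda)=O(q^{\xi_k-h_k})$, and \eqref{eq:holder} becomes
\[
|G|\,q^{\frac14\sum_k(h_k-\xi_k)}\,\Sigma_\tau=O(1),
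\]
uniformly in $\tau$ and $\Theta$. Multiply by $\Pr(\tau)$ and sum over $\tau$. The result is
\[
\E\left[\frac{\Pr(\tau)\,Q_\tau(\Delta_\cX,\Delta_\cY,P)}{\sqrt{p(\Delta_\cX)p(\Delta_\cY)}}\,|G|\,q^{\frac14\sum_k(h_k-\xi_k)}\right]=O(1).
\]
Apply Jensen's inequality to the logarithm, average over $\Theta$, and use $H(\tau)=o(1)$:
\begin{align}\label{eq:jensen}
H(\Delta_\cX,\Delta_\cY,P\mid\Theta)\geq\log|G|+\frac{H(\Delta_\cX)+H(\Delta_\cY)}2+\frac14\sum_k\E[h_k-\xi_k]-o(1).
\end{align}

Finally, \eqref{eq:pad} gives
\[
H(\Delta)+S(K^2-LM)\geq H(\Delta,P)\geq I(P;\Theta)+H(\Delta_\cX,\Delta_\cY,P\mid\Theta),
\]
and $I(P;\Theta)+\log|G|=S\log|\GL_K(\F_q)|=SK^2-o(1)$. Combine this with \eqref{eq:jensen}, with $H(\Delta)\leq H(\Delta_\cX)+H(\Delta_\cY)+D-D_\cX-D_\cY$, and with $H(\Delta_\cX)\leq D_\cX$, $H(\Delta_\cY)\leq D_\cY$. This gives \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:han}
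Let $N\geq2X$. For each $k$, the average of $\E h_k$ over all pairs $(\cX,\cY)$ is at least $\frac X{N-X}S(LM-1)-o(1)$.
\end{lemma}
\begin{proof}
By symmetry, take $k=1$. Fix $\cX$ and let $Y=(U_\cX,V,B,\Theta)$. Then $\E h_1\geq H(\Delta_\cY\mid Y)$, and $Y$ determines $\Delta_\cX$. By Han's inequality \cite[Theorem 17.6.1]{Cover}, the average of $H(\Delta_\cY\mid Y)$ over $\cY$ is at least $\frac X{N-X}H(\Delta\mid Y)$. Given $Y$, the product $P$ is uniform on a coset of $G$. So \eqref{eq:pad} gives
\[
H(\Delta\mid Y)\geq H(\bar P\mid Y)\geq\log|G|-S(K^2-LM)=S(LM-1)-o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}
Suppose first that $N\geq2X$. Use Lemma \ref{lem:pair} with the first choice of $\xi_k$. By \eqref{eq:ranges}, $\E[h_k-\xi_k]\geq\E h_k/(2+t)$. Averaging over $(\cX,\cY)$ and applying Lemma \ref{lem:han},
\begin{align}\label{eq:explicit}
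\Big(1-\frac XN\Big)D\geq SLM+\frac1{2+t}\cdot\frac X{N-X}\,S(LM-1)-o(1).
\end{align}
Letting $q\to\infty$ and then $t\to2/K$ proves the theorem in this case.

Now suppose that $N<2X$. Let $\mathcal Z$ consist of the $2X-N$ servers with the largest $D_n$. Conditioning on any value of $(U_{\mathcal Z},V_{\mathcal Z})$ leaves the inputs uniform. It yields a scheme with $N'=2(N-X)$ servers and security level $N'/2$. Conditioning reduces entropy on average, so for some value this scheme has download $D'\leq(N'/N)D$. Then $(1-X/N)D\geq D'/2$, and \eqref{eq:explicit} for the smaller scheme gives the claim.\qed

\subsection{A Bound from Singular Inputs}
We now show that a scheme of high rate has small $b_k$ on average. For a tuple $Z$ of $K\times K$ matrices and a subspace $W\subseteq\F_q^K$, let $Z|_W$ denote the restrictions of these linear maps to $W$. Fix an integer $m$ with $2\leq m\leq K$, and put $c=\lceil K/m\rceil$.

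\begin{lemma}\label{lem:shearer}
Let $Z$ be a random $r$-tuple of $K\times K$ matrices, and let $Y$ be any finite random variable. Let $W$ be a uniformly random subspace of dimension $K-c$, independent of $(Z,Y)$. Then
\[
\ell\big(Z\mid Z|_W,W,Y\big)\lesssim rcK-\frac1m\big(rK^2-\ell(Z\mid Y)\big).
\]
\end{lemma}
This is a form of Shearer's inequality that holds with high probability, and not only on average. Its proof is in Appendix \ref{app:shearer}.

\begin{lemma}\label{lem:singular}
Let $X=1$ and $0<\kappa\leq1$. Fix a server $i$, and put $\sigma_i=D-D_i-SLM$. For $n\neq i$, let $b^{(n)}$ be the variable $b_1$ for $\cX=\{i\}$, $\cY=\{n\}$. Then
\begin{align}
\sum_{n\neq i}\E b^{(n)}\leq\frac{2m}{\kappa^2}\,\sigma_i+\frac{8SK^2}{\kappa^2m}+o(1).
\end{align}
\end{lemma}
\begin{proof}
Keep $A$ uniform on $\GL_K(\F_q)^S$, but change the distribution of $B$. Draw a uniform subspace $W$ of dimension $K-c$. Given $W$, let the $B_s$ be independent and uniform among matrices with column space $W$. Put $Y=(U_i,V,B,\det A)$ and, for $n\neq i$,
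\[
\delta^{(n)}(\cT)=\log|G_\cT|-\ell(A_\cT\mid\Delta_n,U_i,V_n,\det A).
\]
By Remark \ref{rem:switch}, the random function $\delta^{(n)}$ has the same distribution as $\delta_1$ has for invertible inputs. So we may compute $\E b^{(n)}$ from $\delta^{(n)}$. Given $V_n$, the triple $(A,U,\Delta_n)$ is independent of $(V,B)$. Hence also
\begin{align}\label{eq:delta}
\delta^{(n)}(\cT)=\log|G_\cT|-\ell(A_\cT\mid\Delta_n,Y)=\ell(\Delta_n\mid Y)-\ell(\Delta_n\mid Y,A_\cT).
\end{align}

{\it Step 1: the downloads say little about $A$ beyond $A|_W$.} The products $A_sB_s$ are independent and uniform among matrices of rank $K-c$. So $H(P)=S(K^2-c^2)+o(1)$, and $H(\bar P)\geq S(LM-c^2)-o(1)$ by \eqref{eq:pad}. Let $F=H(\Delta\mid A|_W,U_i,V,B)$. Since $(U_i,V_i)$ is independent of the inputs, and $\bar P$ is a function of $(A|_W,B)$,
\[
D-D_i\geq H(\Delta\mid U_i,V_i)=H(\bar P)+H(\Delta\mid\bar P,U_i,V_i)\geq S(LM-c^2)+F-o(1).
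\]
Thus $F\leq\sigma_i+Sc^2+o(1)$. Since $H(A\mid A|_W,U_i,V,B)=ScK-o(1)$ and $H(\det A)\leq S$,
\begin{align}\label{eq:step1}
H\big(A\mid A|_W,\Delta,Y\big)\geq ScK-\sigma_i-S(c^2+1)-o(1).
\end{align}

{\it Step 2: all concentration occurs on one small set.} Let $\cT,\cS\subseteq[S]$ be disjoint and let $n\neq i$. By Remark \ref{rem:switch}, $W$ is independent of $(A,U,V_n)$. So Lemma \ref{lem:shearer} applies to $Z=A_\cS$ with the conditioning variable $(\Delta_n,U_i,V_n,\det A,A_\cT)$. The self-information of $A_\cS$ given that variable is $\log|G_\cS|-\delta^{(n)}(\cT\cup\cS)+\delta^{(n)}(\cT)$, and $\log|G_\cS|\leq K^2|\cS|$. Adding further conditions by \eqref{eq:cond}, we get
\begin{align}\label{eq:block}
\ell\big(A_\cS\mid A_\cT,A|_W,\Delta,Y\big)\lesssim cK|\cS|-\frac{\delta^{(n)}(\cT\cup\cS)-\delta^{(n)}(\cT)}m .
\end{align}

For each realization, build a set greedily. Start with $\cT=\emptyset$. As long as some $n\neq i$ and some $\cS$ disjoint from $\cT$ satisfy
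\[
\delta^{(n)}(\cT\cup\cS)-\delta^{(n)}(\cT)>\kappa^2K^2|\cS|,
\]
replace $\cT$ by $\cT\cup\cS$. Call the final set $\cT^*$. Expand $\ell(A\mid A|_W,\Delta,Y)$ by the chain rule along the chosen blocks, followed by the complement of $\cT^*$. Use \eqref{eq:block} for the blocks, and \eqref{eq:count} for the complement, where each $A_s$ has at most $q^{cK}$ values given $A_s|_W$. This gives
\[
\ell\big(A\mid A|_W,\Delta,Y\big)\lesssim ScK-\frac{\kappa^2K^2}m|\cT^*|.
\]
The left side is uniformly integrable, since it exceeds $SK^2+u$ with probability at most $q^{-u}$. Taking expectations and comparing with \eqref{eq:step1},
\begin{align}\label{eq:step2}
K^2\,\E|\cT^*|\leq\frac m{\kappa^2}\big(\sigma_i+S(c^2+1)\big)+o(1).
\end{align}

{\it Step 3: few servers can concentrate on that set.} By \eqref{eq:cond}, \eqref{eq:delta} and the stopping rule, every $\cT$ satisfies
\[
\delta^{(n)}(\cT)\lesssim\delta^{(n)}(\cT\cup\cT^*)\leq\delta^{(n)}(\cT^*)+\kappa^2K^2|\cT|.
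\]
Hence $b^{(n)}\lesssim\delta^{(n)}(\cT^*)$. On the other hand, for every $\cT$,
\begin{align}
\sum_{n\neq i}\ell(\Delta_n\mid Y,A_\cT)&\gtrsim\ell(\Delta\mid Y,A_\cT)\geq\ell(\bar P\mid Y,A_\cT)\label{eq:c1}\\
&\gtrsim\ell(A\mid Y,A_\cT)-S(K^2-LM)-ScK\label{eq:c2}\\
&\gtrsim S(LM-cK-1)-K^2|\cT|.\label{eq:c3}
\end{align}
In \eqref{eq:c1} we used the chain rule, \eqref{eq:cond}, and the facts that $Y$ determines $\Delta_i$ and $\Delta$ determines $\bar P$. Step \eqref{eq:c2} follows from \eqref{eq:count} and \eqref{eq:pad}, because $(P,B)$ determines $A|_W$. Step \eqref{eq:c3} holds because $\ell(A\mid Y,A_\cT)=\log|G|-\log|G_\cT|$.

Apply this at $\cT=\cT^*$ and use \eqref{eq:delta}:
\[
\sum_{n\neq i}b^{(n)}\lesssim\sum_{n\neq i}\ell(\Delta_n\mid Y)-S(LM-cK-1)+K^2|\cT^*|.
\]
The left side is bounded and the right side is bounded below. Taking expectations and using \eqref{eq:step2},
\[
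\sum_{n\neq i}\E b^{(n)}\leq\sigma_i+S(cK+1)+\frac m{\kappa^2}\big(\sigma_i+S(c^2+1)\big)+o(1).
\]
Since $m\leq K$, we have $c\leq2K/m$. Thus $cK+1\leq3K^2/m$ and $m(c^2+1)\leq5K^2/m$. Also $\sigma_i\geq-o(1)$, because for the original uniform inputs $D-D_i\geq H(\Delta\mid U_i,V_i)\geq H({\bf AB})$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
If $K\geq2\min(L,M)$, the PIR converse \cite[Theorem 2]{JJ} gives $C\leq(1-X/N)^2$, which suffices. So assume that $K/2<L,M\leq K$, and hence $K^2\leq4LM$.

First let $X=1$. Put
\[
m=\min\big\{K,\lfloor\sqrt{N-1}\rfloor\big\},\qquad\kappa=m^{-1/3}.
\]
We claim that
\begin{align}\label{eq:X1}
C\leq1-\frac{2-43\kappa}N .
\end{align}
If $42\kappa>1$, this follows from $C\leq1-1/N$. So assume that $42\kappa\leq1$. Then $2\leq m\leq K$ and $1/K\leq\kappa\leq1/7$. Let
\[
\sigma=\frac{(1-1/N)D}{SLM}-1,
\]
which is the average of $\sigma_i/(SLM)$ over $i$.

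Use Lemma \ref{lem:pair} with the second choice of $\xi_k$. By \eqref{eq:ranges}, $\E[h_k-\xi_k]\geq(1-7\kappa)\E h_k-\E b_k$. Average over all ordered pairs of servers. Lemma \ref{lem:han} bounds the average of $\E h_k$. Lemma \ref{lem:singular} bounds the average of $\E b_k$ for $k=1,3$. It does so for $k=2,4$ as well, after transposing all matrices and exchanging the two inputs. Dividing by $SLM$,
\[
\sigma\geq\frac1{N-1}\left((1-7\kappa)\Big(1-\frac1{LM}\Big)-\frac{2m}{\kappa^2}\,\sigma-\frac{32}{\kappa^2m}\right)-o(1).
\]
By our choices, $1/(\kappa^2m)=\kappa$, $m/(\kappa^2(N-1))\leq\kappa$ and $1/(LM)\leq\kappa$. Since $\sigma\geq-o(1)$, it follows that $(1+2\kappa)\sigma\geq(1-40\kappa)/(N-1)-o(1)$. Hence $\sigma\geq(1-42\kappa)/(N-1)-o(1)$, and
\[
C\leq\Big(1-\frac1N\Big)\frac{N-1}{N-42\kappa}\leq\Big(1-\frac1N\Big)\Big(1-\frac{1-42\kappa}N\Big).
\]
This implies \eqref{eq:X1}, because $1/N\leq\kappa$.

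For general $X$, partition the servers into $N'=\lceil N/X\rceil$ groups of size at most $X$, and treat each group as one server. The result is a $1$-secure scheme whose download is no larger. So \eqref{eq:X1} holds with $N'$ in place of $N$. Finally,
\[
\frac XN\Big(1-\frac XN\Big)\leq\frac1{N'}\leq\frac XN,
\]
and $\kappa$ is at most an absolute constant times $(X/N)^{1/6}+K^{-1/3}$. This completes the proof.\qed

\section{Achievability}\label{sec:ach}
We prove Theorem \ref{thm:ach}. The scheme turns as much of the product as it can into a sum, and retrieves the rest directly. Computing a sum without revealing its terms goes back to K\"orner and Marton \cite{KM}, and Malak \cite{Malak} applies that idea to blocks of matrix products in distributed source coding.

\subsection{Retrieving Sums}
We use the linear scheme of \cite[Section 5.4]{JJ}. Let $S=N-X$, and let $\alpha_1,\dots,\alpha_N$ be distinct nonzero elements of a finite field $\F$. A secret $u_s\in\F$, $s\in[S]$, is shared by giving server $n$ the symbol
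\[
\alpha_n^su_s+\sum_{x\in[X]}\alpha_n^{S+x}z_{s,x},
\]
where the $z_{s,x}$ are fresh uniform symbols. Any $X$ shares are uniform, and all $N$ shares determine $u_s$. The secrets $v_s$ of the other source are shared in the same way.

Each server returns the sum of its $2S$ shares. The answers are $N$ evaluations of a polynomial of degree at most $N$ with no constant term. They determine its coefficients, among which are all the sums $u_s+v_s$. The download is $N\log|\F|$.

\subsection{Proof of Theorem \ref{thm:ach}}
Let $K_1=\lfloor K/2\rfloor$, $K_2=K-K_1$ and $e=K_1K_2=\lfloor K^2/4\rfloor$. Consider the abelian group $\mathcal H$ of matrices
\[
h(\mu,J)=\mu\begin{pmatrix}I_{K_1}&J\\0&I_{K_2}\end{pmatrix},\qquad\mu\in\F_q^\times,\quad J\in\F_q^{K_1\times K_2}.
\]
Its law is $h(\mu,J)h(\mu',J')=h(\mu\mu',J+J')$, and its order is $(q-1)q^e$. These are the units of Schur's commutative matrix algebra of largest dimension \cite{Schur}.

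We count the orbits of $\mathcal H$ acting by right multiplication on all of $\F_q^{L\times K}$, singular matrices included. An element $h$ fixes $q^{L(K-r)}$ matrices, where $r$ is the rank of $h-I$. The elements with $\mu\neq1$ have $r=K$, and together contribute at most $|\mathcal H|\leq q^{LK}$ fixed points. There are $O(q^{r(K-r)})$ elements with $\mu=1$ and a given $r$. They contribute $O(q^{(L+r)(K-r)})=O(q^{LK})$ fixed points, because $L\geq K$. By Burnside's lemma there are $O(q^{LK-e-1})$ orbits. In the same way, left multiplication on $\F_q^{K\times M}$ has $O(q^{KM-e-1})$ orbits.

Fix a representative of each orbit. The sources write
\[
{\bf A}_s={\bf A}_s^0\,h(\mu_s,J_s),\qquad{\bf B}_s=h(\mu_s',J_s')\,{\bf B}_s^0,
\]
where ${\bf A}_s^0,{\bf B}_s^0$ are the representatives. Then ${\bf A}_s{\bf B}_s={\bf A}_s^0\,h(\mu_s\mu_s',J_s+J_s')\,{\bf B}_s^0$. The user retrieves the following, each by an independent use of the scheme for sums.
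\begin{enumerate}
\item The index of ${\bf A}_s^0$, and the index of ${\bf B}_s^0$, each with the other summand set to zero. By Bertrand's postulate, we can use prime fields of sizes $O(q^{LK-e-1})$ and $O(q^{KM-e-1})$.
\item The $e$ entries of $J_s+J_s'$, over $\F_q$.
\item The sum of the discrete logarithms of $\mu_s$ and $\mu_s'$, as in \cite{JJ}. We take the logarithms in $\{0,\dots,q-2\}$ and use a prime field of size between $2q$ and $4q$, so that their integer sum is recovered.
\end{enumerate}
These determine ${\bf AB}$ for every input. Each matrix is encoded separately with security level $X$, and is recoverable from its shares. The download is
\[
N\big((LK-e-1)+(KM-e-1)+e+1\big)+o(1)=N(LK+KM-e-1)+o(1).
\]
With $S=N-X$ and \eqref{eq:HAB}, this is the claimed rate.\qed

\section{Conclusion}
The capacity of SDBMM is strictly below the scalar capacity for square matrices of every size $K\geq2$, and for large matrices CSA is optimal to first order in $X/N$ among all schemes. Nonlinear schemes still help when the security level is high. Several questions remain. The exact capacity at fixed $X/N$ is open, including whether it equals $1-2X/N$ once $N/X$ and $K$ are large, and where it lies in the interval of Corollary \ref{cor:high}. We have not optimized the exponents in Theorem \ref{thm:main}. Its proof also uses the requirement, part of the model of \cite{JJ}, that decoding succeeds on singular inputs. We do not know whether the same first order formula holds when errors on singular inputs are allowed.

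\appendix
\section{Proof of Lemma \ref{lem:group}}\label{app:group}
We use two published results on the irreducible characters $\chi$ of $\SL_K(\F_q)$.
\begin{itemize}
\item \cite[Theorem 1.1]{LS}, for the group $\SL_K$, whose Coxeter number is $K$: for fixed $t>2/K$, we have $\sum_\chi\chi(1)^{-t}\to1$ as $q\to\infty$.
\item \cite[Theorem 1.2 of the arXiv version]{GLT}: let $\omega(g)=q^{\dim\ker(g-I)}$ be the permutation character on $\F_q^K$. The \emph{level} of $\chi$ is the least $j\geq0$ such that $\chi$ is a constituent of $\omega^j$. (For large $q$ there are no nontrivial linear characters to twist by.) A character of level $j$ has $\chi(1)\geq q^{j(K-j)}/(q-1)$. If $j\geq K/2$, it has $\chi(1)\geq\frac23q^{K^2/4-3}$.
\end{itemize}
The irreducible representations of $G$ are the products $\rho=\rho_1\otimes\dots\otimes\rho_S$. By the first result, for fixed $t>2/K$,
\begin{align}\label{eq:zeta}
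\#\{\rho:d_\rho\leq u\}=O(u^t)\qquad\text{uniformly in }u\geq1.
\end{align}
Parseval's identity gives
\begin{align}\label{eq:pars}
\sum_\rho d_\rho\|\hat\nu(\rho)\|^2\leq q^a .
\end{align}
If $a<0$, then \eqref{eq:pars} proves both parts. So let $a\geq0$.

{\it Part (i).} Put $u=q^{a/(2+t)}$. By \eqref{eq:pars}, the terms of $\Xi(\nu)$ with $d_\rho>u$ sum to at most $q^a/u=u^{1+t}$. Since $\hat\nu(\rho)$ is a contraction, $\|\hat\nu(\rho)\|^2\leq d_\rho$. So by \eqref{eq:zeta} the other terms sum to $O(u^{1+t})$.

{\it Part (ii).} We will show that, uniformly in $\rho$,
\begin{align}\label{eq:single}
\|\hat\nu(\rho)\|^2=O\big(q^bd_\rho^{4\kappa}\big).
\end{align}
This suffices. The terms with $d_\rho>q^a$ sum to at most $1$, by \eqref{eq:pars}. By \eqref{eq:zeta} with $t=3/K\leq3\kappa$, the others sum to $O(q^{3\kappa a}\cdot q^{b+4\kappa a})$.

Let $\rho_s$ have character $\chi_s$ and level $j_s$. Define
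\[
\psi_s=\begin{cases}\omega^{j_s},&j_s\leq\kappa K,\\ \chi_s,&j_s>\kappa K,\end{cases}
\qquad\qquad\theta_s=\chi_s(1)^{4\kappa}.
\]
We claim that, for $g$ uniform on $\SL_K(\F_q)$,
\begin{align}\label{eq:tail}
\E\big[|\psi_s(g)|\,\mathbf 1\{|\psi_s(g)|>\theta_s\}\big]=O\big(q^{-\kappa^2K^2}\big).
\end{align}
Recall that $\kappa K\geq1$ and $\kappa\leq1/7$, so $K\geq7$. There are three cases.
\begin{enumerate}
\item If $j_s=0$, then $\psi_s=1=\theta_s$ and the left side is zero.
\item If $1\leq j_s\leq\kappa K$, the degree bound gives $\chi_s(1)\geq q^{j_sK/2}$. So $\psi_s(g)>\theta_s$ forces $f=\dim\ker(g-I)>2\kappa K$. There are $O(q^{f(K-f)})$ subspaces of dimension $f$, and each is fixed pointwise with probability $O(q^{1-fK})$. Hence dimension $f$ has probability $O(q^{1-f^2})$. For $f>2\kappa K$ we have $1+j_sf-f^2\leq1-2\kappa^2K^2\leq-\kappa^2K^2$, as required.
\item If $j_s>\kappa K$, the two degree bounds give $\chi_s(1)\geq q^{\kappa K^2/4}$, and so $\theta_s\geq q^{\kappa^2K^2}$. The left side of \eqref{eq:tail} is at most $\E|\chi_s(g)|^2/\theta_s=1/\theta_s$.
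\end{enumerate}

For every irreducible representation $\rho'$ of $G$ with character $\chi'$,
\[
\sum_{z,z'}\nu(z)\nu(z')\chi'(z^{-1}z')=\|\hat\nu(\rho')\|^2\geq0.
\]
The function $\prod_s\psi_s$ is a character of $G$ that contains the character of $\rho$. Therefore
\begin{align}\label{eq:positive}
\|\hat\nu(\rho)\|^2\leq\sum_{z,z'}\nu(z)\nu(z')\prod_s\big|\psi_s(z_s^{-1}z_s')\big|.
\end{align}
Fix $z$, and split the sum over $z'$ according to the set $\cT$ of indices $s$ with $|\psi_s(z_s^{-1}z'_s)|>\theta_s$. Bound the factors outside $\cT$ by $\theta_s$. For the factors in $\cT$, use the hypothesis on the marginal of $\nu$, followed by \eqref{eq:tail}. The part belonging to $\cT$ is then at most
\[
\Big(\prod_{s\notin\cT}\theta_s\Big)\,q^{b+\kappa^2K^2|\cT|}\cdot O\big(q^{-\kappa^2K^2|\cT|}\big)=O\big(q^bd_\rho^{4\kappa}\big).
\]
Summing over the $2^S$ sets $\cT$, and then over $z$ with weights $\nu(z)$, proves \eqref{eq:single}.\qed

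\section{Proof of Lemma \ref{lem:shearer}}\label{app:shearer}
For a fixed subspace $w$, let $\phi(w)=\ell(Z\mid Z|_w,Y)$, a function of $(Z,Y)$. By independence, the quantity to be bounded is $\phi(W)$.

Let $w_1,\dots,w_m$ be fixed subspaces of dimension $K-c$ whose intersection is zero. Put $E_0=\F_q^K$ and $E_j=w_1\cap\dots\cap w_j$. The subspace $E_{j-1}+w_j$ has codimension $c_j=c-\dim E_{j-1}+\dim E_j$. By the chain rule, \eqref{eq:cond} and \eqref{eq:count},
\begin{align*}
\phi(w_j)&=\ell\big(Z|_{E_{j-1}}\mid Z|_{w_j},Y\big)+\ell\big(Z\mid Z|_{E_{j-1}+w_j},Y\big)\\
&\lesssim\ell\big(Z|_{E_{j-1}}\mid Z|_{E_j},Y\big)+rKc_j .
\end{align*}
Summed over $j$, the first terms give $\ell(Z\mid Y)$, and $\sum_jc_j=mc-K$. Hence
\begin{align}\label{eq:min}
\min_j\phi(w_j)\lesssim\eta:=rcK-\frac1m\big(rK^2-\ell(Z\mid Y)\big),
\end{align}
and the failure probabilities are uniform over the choice of $w_1,\dots,w_m$.

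Now let $W_1,\dots,W_m$ be independent copies of $W$, independent of $(Z,Y)$. Since $mc\geq K$, their intersection is zero with probability $1-o(1)$. Fix $\epsilon>0$, and let $\pi=\Pr[\phi(W)>\eta+\epsilon\mid Z,Y]$. By Jensen's inequality and \eqref{eq:min},
\[
(\E\pi)^m\leq\E[\pi^m]=\Pr\Big[\min_j\phi(W_j)>\eta+\epsilon\Big]\to0.
\]
Thus $\E\pi\to0$, which is the assertion.\qed

\end{document}
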